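\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\title{\bf Unbounded canonical covers of degree 3\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In every positive characteristic $p\neq3$ we construct surfaces of general type with arbitrarily large geometric genus whose canonical map has degree $3$ onto a canonically embedded surface. For $p\ge5$ we prove that $3$ is the largest degree for which this can happen with a separable canonical map. For $p\neq2,5$ we also construct an unbounded sequence with canonical map of degree $10$, so the asymptotic bounds of Beauville and Xiao fail in these characteristics.

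\medskip\noindent\textbf{Mathematics Subject Classification (2010):} 14J29, 14G17.
\end{abstract}

\section{Introduction}

Let $X$ be a minimal smooth surface of general type over an algebraically closed field $k$, and assume that its canonical map $\varphi_{|K_X|}$ has degree $d$ onto a surface $\Sigma$. We call $X$ a \emph{canonical cover} if $\varphi_{|K_X|}$ is separable and $\Sigma\subseteq\PP^{p_g(X)-1}$ is the canonical image of a surface whose canonical map is birational. Over $\mathbb C$, A.~Beauville \cite{Be} proved that $X$ is a canonical cover whenever $p_g(\Sigma)>0$. He also showed that, for large $p_g(X)$, one has $d\le9$ in general and $d\le3$ for canonical covers. G.~Xiao \cite{Xi} lowered the first bound to $8$, which is sharp.

Several unbounded sequences of complex canonical covers of degree $2$ are known \cite{CPT,Bi2}. In higher degree the literature contains only sporadic examples. Those of degree $3$ include the surfaces of R.~Pardini \cite{Pa}, S.-L.~Tan \cite{Ta} and Nguyen Bin \cite{Bi1}. Degree $4$ occurs in \cite{Ri} and degree $5$ in \cite{Pa,Ta}, while degree $9$ was recently excluded in \cite{BRR}. M.~Mendes Lopes and R.~Pardini \cite[Question 5.4]{MP} ask whether canonical covers of degree $3$ have unbounded invariants.

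We show that the answer is yes in every positive characteristic other than $3$.

\begin{Theorem}\label{A}
Assume that $k$ has characteristic $p>0$, $p\ne3$. Let $r=3m+1\geq7$ be a power of $p$. Then there exist canonical covers $X$ of degree $3$ with the following invariants:
\[
\begin{array}{|c|c|c|c|c|}
\hline
K_X^2&p_g(X)&q(X)&\deg(\Sigma)&\text{Base points of }|K_X|\\
\hline
36m-17&4m&2&12m-7&4\\
\hline
36m-4&4m+1&0&12m-4&8\\
\hline
\end{array}
\]
The image $\Sigma$ has only rational double points and is canonically embedded.
\end{Theorem}

The two rows satisfy $K_X^2=9\chi(\OO_X)-8$ and $K_X^2=9\chi(\OO_X)-22$. Thus all these surfaces obey the Bogomolov--Miyaoka--Yau inequality. That inequality is the source of Beauville's bound $d\le3$, and it is false in characteristic $p$. The bound itself remains true.

\begin{Theorem}\label{B}
There is an absolute constant $N$ such that, in every characteristic $p\ge5$, a canonical cover with $p_g(X)\ge N$ has degree at most $3$. By Theorem \ref{A} this bound is sharp for every $p\geq5$.
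\end{Theorem}

The general bound, on the other hand, fails.

\begin{Theorem}\label{C}
Assume that $k$ has characteristic $p>0$, $p\neq2,5$. Then there exist minimal surfaces of general type with arbitrarily large $p_g$ whose canonical map is separable of degree $10$ onto a rational surface.
\end{Theorem}

These results do not answer the question of \cite{MP} over $\mathbb C$ or in characteristic $3$. By Proposition \ref{noether}, the canonical degree is at most $12$ in any characteristic once $p_g\ge36$. We do not know whether $11$ or $12$ occurs for unbounded $p_g$.

The constructions work as follows. For Theorem \ref{A} we use the scheme of \cite{Bi1}. We take a $\ZZ_3^2$-cover of a rational surface for which three of the four intermediate quotients have $p_g=0$, so that the canonical map factors through the fourth:
\[
\xymatrix{X\ar@{.>}[rr]^{\ZZ_3^2}\ar@{.>}[dr]_{\varphi_{|K_X|}}&&\PP^1\times\PP^1\\
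&\Sigma\ar@{.>}[ur]_{\ZZ_3}&}
\]
Our surfaces are fibred in \'etale triple covers of curves of genus $3$ which vary while the Prym variety stays fixed (see \cite{Fa} for this Prym map). We pull the family back by a power of Frobenius, a device used by L.~Szpiro \cite{Sz} to obtain surfaces with large $c_1^2/c_2$. This creates many $2$-forms on $\Sigma$ and none in the Prym part. For Theorem \ref{C} we treat in the same way a special member of the dihedral fibrations of A.~Albano and G.~P.~Pirola \cite{AP}.

\medskip\noindent\textbf{Notation and conventions:} The field $k$ is algebraically closed of characteristic $p>0$. We write $\equiv$ for linear equivalence and $q(X)=h^1(\OO_X)$. For a singular surface or a function field, $p_g$ and $q$ are those of a smooth projective model. Betti numbers $b_i$ and Euler numbers $e$ refer to $\ell$-adic cohomology with compact support.

\section{Separable coverings and $\ZZ_3^2$-coverings}

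Let $Y\dashrightarrow S$ be a separable dominant map of degree $d$ between smooth projective surfaces. Pluricanonical forms pull back injectively, and the trace of a regular $2$-form is regular. We use two consequences.
\begin{enumerate}
\item If $S$ is of general type then so is $Y$. If both are minimal, comparing volumes gives $K_Y^2\ge dK_S^2$.
\item If $p\nmid d$, a rational $2$-form on $S$ is regular if and only if its pull-back is regular.
\end{enumerate}

\begin{Proposition}\label{noether}
Every smooth projective surface satisfies
\[
K_X^2+8q(X)+b_2(X)\le12p_g(X)+10.
\]
In particular, a generically finite canonical map has degree at most $12$ if $p_g(X)\ge36$.
\end{Proposition}

\begin{proof}
Combine Noether's formula $12\chi(\OO_X)=K_X^2+2-2b_1+b_2$ with $b_1\le2q$. For the second statement take $X$ minimal and use $d(p_g-2)\le K_X^2$ and $b_2\geq1$.
\end{proof}

\begin{Proposition}\label{sum}
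Let $p\ne3$ and let $Y$ be a Galois $\ZZ_3^2$-cover of a rational surface. Let $Y_1,\dots,Y_4$ be the quotients of $Y$ by the subgroups of order $3$. Then $p_g(Y)=\sum p_g(Y_j)$ and $q(Y)=\sum q(Y_j)$.
\end{Proposition}

\begin{proof}
Choose $Y$ smooth with a regular action. Tame quotient singularities are rational, so the invariants of a quotient are computed by the invariant part of $H^i(\OO_Y)$. For $i=1,2$ the trivial character does not occur in $H^i(\OO_Y)$. Every other character is trivial on exactly one subgroup of order $3$.
\end{proof}

\begin{Proposition}\label{lines}
Let $\Sigma$ be a canonically embedded surface with rational double points. Let $\pi\colon\widehat X\to\Sigma$ be a separable morphism of degree $3$ with $\widehat X$ smooth and $p_g(\widehat X)=p_g(\Sigma)$. Assume that
\[
K_{\widehat X}\equiv\pi^*K_\Sigma+2(E_1+\dots+E_b),
\]
where the $E_i$ are disjoint curves, each mapped isomorphically onto a line. Then the minimal model $X$ of $\widehat X$ is a canonical cover of degree $3$ with image $\Sigma$. Moreover $K_X^2=3K_\Sigma^2+b$, and the base locus of $|K_X|$ consists of $b$ points.
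\end{Proposition}

\begin{proof}
Adjunction gives $-2=1+3E_i^2$, so the $E_i$ are $(-1)$-curves. Let $X$ be their contraction. The pull-back of $K_X$ is $\pi^*K_\Sigma+\sum E_i$. It has degree $0$ on each $E_i$, so it is nef, and its square is $3K_\Sigma^2+b$. Since the geometric genera agree, $|K_{\widehat X}|=\pi^*|K_\Sigma|+2\sum E_i$. The remaining assertions follow.
\end{proof}

\section{Constructions of the surfaces listed in Theorem \ref{A}}

In this section $p\neq3$ and $r=3m+1\geq 7$ is a power of $p$. Fix distinct nonzero elements $a_1,\dots,a_4\in k$ and put
\[
Q_1=(x-a_1)(x-a_2),\qquad Q_2=(x-a_3)(x-a_4),\qquad f=Q_1Q_2.
\]
The same letters denote the corresponding forms in $(x_0,x_1)$, where $x=x_1/x_0$. With $t=t_1/t_0$ we set
\[
\xi_i=x_1-a_ix_0,\qquad l=t_0^rx_1-t_1^rx_0.
\]

\begin{Lemma}\label{rational}
If $Q$ is a quadratic polynomial with distinct roots, the surface $u^3=Q(x)(x-t^r)$ is rational.
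\end{Lemma}

\begin{proof}
The map $t\mapsto t^r$ is additive, so after affine changes of coordinates $Q=x(x-1)$. On the curve $u^3=x(x-1)(x-s)$ over $k(s)$, put
\[
w=\frac ux,\qquad z=\frac{s(x-1)}{(s-1)x},\qquad c(s)=\frac{(s-1)^2}{s}.
\]
The equation becomes $w^3=c(s)z(z-1)$. Now $c(t^r)=c(t)^r=c(t)\cdot\bigl(c(t)^m\bigr)^3$. Hence the surfaces given by $s=t^r$ and by $s=t$ are birational. The second is $u^3=x(x-1)(x-t)$, which can be solved for $t$.
\end{proof}

\subsection{The main construction}

\subsubsection{Construction and computation of invariants}\label{inv}

Let $X$ be a minimal model of the $\ZZ_3^2$-extension of $k(x,t)$ defined by
\[
u^3=Q_1(x)(x-t^r),\qquad v^3=Q_2(x)(x-t^r).
\]
The four intermediate fields are generated by $u$, $v$, $u/v$ and $y=uv/(x-t^r)$. The first two are rational by Lemma \ref{rational}. The third is the function field of $C\times\PP^1$, where $C$ is the genus $2$ curve $(u/v)^3=Q_1/Q_2$. The fourth is given by
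\[
y^3(x-t^r)=f(x).
\]
If $\Sigma$ is a model of the fourth field, Proposition \ref{sum} gives
\begin{equation}\label{pg}
p_g(X)=p_g(\Sigma),\qquad q(X)=q(\Sigma)+2.
\end{equation}

Let $P$ be the $\PP^2$-bundle over $\PP^1$ with bihomogeneous coordinates $t_0,t_1$ of degree $(1,0)$, $x_0,x_1$ of degree $(0,1)$, and $y$ of degree $(-m,1)$. We take
\[
\Sigma=\{y^3l=t_0f\}\subset P,
\]
a divisor of degree $(1,4)$. We now find its singular points.

Suppose first that $t_0=1$. The points with $y=0$ are smooth because $f$ has simple roots. For $y=1$ the equation is $l=f$. At a singular point Euler's relation gives $l=4f$, so $l=f=0$. The points with $x_0=x_1=0$ are smooth. Hence a singular point lies on one of the four disjoint lines
\[
L_i=\{\xi_i=\tau_i=0\},\qquad \tau_i=t-a_i^{1/r}.
\]
Write $f=\xi_ig_i$. The equation becomes
\begin{equation}\label{local}
\xi_i(1-g_i)=\tau_i^{\,r}x_0.
\end{equation}
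On $L_i$ we have $g_i=f'(a_i)x_0^3$. So $L_i$ contains three singular points, each of type $A_{r-1}$.

Now suppose that $t_0=0$ and $t_1=1$, so that $y^3x_0=0$. The derivative in $t_0$ forces $f=0$ at a singular point. If $x_0=0$ this gives $x_1=0$ and $y\neq0$, which is a smooth point. What remains are the four points $t_0=y=\xi_i=0$, and they are of type $A_2$.

Thus $\Sigma$ has only rational double points. By adjunction $K_\Sigma=H|_\Sigma$, where $H$ has degree $(m-1,1)$. The direct image of $\OO_P(H)$ on $\PP^1$ is $\OO(m-1)^{\oplus2}\oplus\OO(2m-1)$. Since $m\geq2$, the divisor $H$ is very ample, with $h^0(H)=4m$, $h^1(H)=0$ and $H^3=4m-3$. Moreover $H^i(K_P)=0$ for $i\le2$, and $\Sigma\equiv4H-(4m-5)F$, where $F$ is a fibre of $P$. Therefore $\Sigma$ is canonically embedded and
\[
p_g(\Sigma)=4m,\qquad q(\Sigma)=0,\qquad K_\Sigma^2=12m-7.
\]

\subsubsection{The canonical map and the canonical image}\label{map}

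The field $k(X)$ is obtained from $k(\Sigma)$ by extracting a cube root of $Q_1/Q_2$. Let $\Gamma$ be the section $\{x_0=x_1=0\}$. On $\Sigma$ we have
\[
\operatorname{div}(\xi_i)=3\{y=\xi_i=0\}+\Gamma+rL_i.
\]
The curve $\Gamma$ cancels in $Q_1/Q_2$, so the branch curve is $L_1+\dots+L_4$. The normalization of $\Sigma$ in $k(X)$ is therefore smooth over the smooth points of $\Sigma$. At an $A_2$ point $t_0\xi_i=y^3\cdot(\text{unit})$ we extract a cube root of $\xi_i$, which again gives a smooth point.

By \eqref{local}, an $A_{r-1}$ point is formally $\xi\eta=\tau^r$, and again we extract a cube root of $\xi$. Identify a toric divisor with the vector $(\operatorname{ord}\xi,\operatorname{ord}\tau)$. The singularity is then given by the cone on $(0,1)$ and $(r,1)$ in $\ZZ^2$, the second ray being $L_i$. The cover is given by the same cone in the sublattice $3\ZZ\times\ZZ$. Any two consecutive vectors among
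\[
(0,1),\ (3,1),\ \dots,\ (3m,1),\ (3r,3)
\]
form a basis of this sublattice, so these vectors define a resolution. The local generator $\tau\,\frac{d\xi}{\xi}\wedge\frac{d\tau}{\tau}$ of $\omega_\Sigma$ vanishes to order $j-1$ along the divisor $(i,j)$. So it has order $0$ along the exceptional curves and order $2$ along the curve above the line.

We obtain a smooth surface $\widehat X$ and a morphism $\pi\colon\widehat X\to\Sigma$ with
\[
K_{\widehat X}\equiv\pi^*K_\Sigma+2(E_1+\dots+E_4),
\]
where $E_i\to L_i$ is an isomorphism. By \eqref{pg} and Proposition \ref{lines}, $X$ is a canonical cover of degree $3$ with four base points and $K_X^2=3(12m-7)+4$. This gives the first row of Theorem \ref{A}.

\subsection{Variation}

To obtain regular surfaces we take
\[
u^3=Q_1(x)(x-t^r),\qquad v^3=Q_2(x)(x-t^r)/t.
\]
The substitution $(x,t)\mapsto(1/x,1/t)$ brings the second radicand, modulo cubes, to the form in Lemma \ref{rational}. The equation $(u/v)^3=tQ_1/Q_2$ can be solved for $t$. So three of the intermediate fields are rational. The fourth is the function field of
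\[
\Sigma=\{t_0t_1y^3l=f\},
\]
where $y$ now has degree $(-m-1,1)$.

Over $t_0t_1\neq0$, the derivative in $t$ shows that a singular point has $l=f=0$. Equation \eqref{local} is replaced by $\xi_i(t-g_i)=t\tau_i^{\,r}x_0$. So the analysis of the lines $L_i$, and of the cover above them, is unchanged.

The fibre $t_0=0$ consists of four concurrent lines $M_i=\{\xi_i=t_0=0\}$, and $\Sigma$ is smooth along it except at their common point. Near that point put $t_1=y=1$, so that $x_0=t_0^rx_1-l$. The equation takes the form
\[
(t_0-h)\,l=x_1^4\cdot(\text{unit}),
\]
where $h$ is cubic in $x_1,l$. This is an $A_3$ point. On its exceptional curve $G_j$, $j=1,2,3$, the functions $x_1,\ \xi_i,\ l,\ t_0$ have orders $1,\ 1,\ j,\ 4-j$. The strict transforms of the $M_i$ meet $G_1$ at four distinct points and miss $G_2\cup G_3$.

Hence the radicand $t_1Q_1/(t_0Q_2)$ has orders $0,0,-2,-2$ along $M_1,\dots,M_4$ and $-3,-2,-1$ along $G_1,G_2,G_3$. Contract $G_2\cup G_3$ to an $A_2$ point. Near this fibre, the cover of the resulting crepant model is smooth, and its branch curve is the disjoint union of $M_3$ and $M_4$. The fibre $t_1=0$ contributes two more lines in the same way.

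As in Section \ref{inv}, $K_\Sigma=H|_\Sigma$ with $H$ very ample of degree $(m-1,1)$. Now $h^0(H)=4m+1$, $H^3=4m-2$ and $\Sigma\equiv4H-(4m-4)F$. Thus $p_g(\Sigma)=4m+1$, $q(\Sigma)=0$ and $K_\Sigma^2=12m-4$. Propositions \ref{sum} and \ref{lines}, with $b=8$, give the second row of Theorem \ref{A}.\qed

\section{Proof of Theorem \ref{B}}

Let $p\ge5$, let $X$ be a canonical cover of degree $d$, and let $S$ be the minimal model of $\Sigma$. Castelnuovo's inequality $K_S^2\ge3p_g-7$, for surfaces with birational canonical map, holds in every characteristic \cite[\S8]{Li}. Hence
\[
d(3p_g-7)\le dK_S^2\le K_X^2\le12p_g+10-8q(X)-b_2(X).
\]
If $d\ge5$ this gives $p_g\le14$. So assume that $d=4$. Then
\[
K_X^2-4K_S^2\le38,\qquad b_2(X)\le38,\qquad q(X)\le4,\qquad K_S^2\le3p_g+2.
\]
The trace shows that $q(S)\le q(X)$, and Noether's formula gives $e(S)\ge9p_g-38$. It is therefore enough to bound $e(S)$. In this section \emph{bounded} means bounded by an absolute constant.

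\subsection{The map to the canonical model}

Let $W$ be the canonical model of $S$. The system $|5K_W|$ is very ample \cite{CFHR} and pulls back to a subsystem of $|5K_X|$. Let $M$ be the moving part of this subsystem. Blowing up its base points, of multiplicities $m_i$, gives a morphism $\pi\colon\widetilde X\to W$. Put $H=\pi^*K_W$ and write $K_{\widetilde X}=H+R$, where $R\geq0$ is the ramification divisor. We have
\[
\sum m_i^2=M^2-25H^2\le25(K_X^2-4K_S^2),\qquad
5HK_{\widetilde X}\le5K_X^2+\sum m_i.
\]
So the Betti numbers of $\widetilde X$ are bounded, and so are $HR$ and $R^2$. The surface $W$ satisfies Poincar\'e duality with $\mathbb Q_\ell$-coefficients, so its cohomology injects into that of $\widetilde X$. Thus $e(W)$ is bounded. We also need the following.

\medskip\noindent$(*)$\quad\emph{Integral curves of bounded $H$-degree on $\widetilde X$ have bounded self-intersections, mutual intersections and arithmetic genera.}

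\medskip
Indeed, let $C_0$ and $R_0$ be the projections of such a curve $C$ and of $R$ to the negative definite space $H^\perp$. Then $R_0^2$ is bounded, and adjunction bounds $C_0^2+R_0C_0$ from below. By the Cauchy--Schwarz inequality $C_0^2$ is bounded, and $(*)$ follows.

The difference $e(S)-e(W)$ is the number of exceptional curves of $S\to W$. It remains to bound the number and the types of the singular points of $W$.

\subsection{The number of singular points}

Let $B\subset W$ be the branch curve. Its degree $K_WB\le HR$ is bounded. Suppose that a component $B_i$, with strict transform $B_i'\subset S$, passes through $n$ singular points of $W$. Each of them contributes at least $\frac12$ to $B_i^2-B_i'^2$. Adjunction and the index theorem give
\[
\frac n2-2-K_WB_i\le B_i^2\le\frac{(K_WB_i)^2}{K_W^2}.
\]
So $B$ contains a bounded number of singular points of $W$.

At most $b_2(\widetilde X)$ curves are contracted by $\pi$. Let $T$ be the union of $B$ and their images, and let $Z=\pi^{-1}(T)$. Then $e(T)$ is bounded because $B$ has bounded degree, and $e(Z)$ is bounded by $(*)$. Over $W\setminus T$ the map $\pi$ is finite, and it is \'etale over the smooth locus.

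Let $n$ be the number of singular points of $W\setminus T$, and let $n'$ be the number of their preimages. Each preimage is a smooth point, so it has local degree at least $2$. Hence $n'\le2n$. The Euler number is multiplicative in finite \'etale covers whose monodromy group has order prime to $p$ \cite{Il}. This applies here because $p\nmid24$, and it gives
\[
e(\widetilde X\setminus Z)-n'=4\bigl(e(W\setminus T)-n\bigr).
\]
Thus $2n\le4e(W\setminus T)-e(\widetilde X\setminus Z)$ is bounded.

\subsection{The types of the singular points}

Let $w\in W$ be a point of type $A_n$, with formal equation $xy=z^{n+1}$. The $\mathbb Q$-Cartier curves $\{x=z=0\}$ and $\{y=z=0\}$ have intersection number $1/(n+1)$. Let $V$ be a connected component of $\widetilde X\times_W\operatorname{Spec}\widehat\OO_{W,w}$, of degree $\nu\le4$. Let $\Delta$ be the absolute value of the determinant of the intersection matrix of its exceptional curves, with $\Delta=1$ if there are none. By $(*)$, $\Delta$ is bounded.

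The pull-backs of the two curves to $V$ have integral coefficients off the exceptional curves, and they are orthogonal to those curves. So their intersection number $\nu/(n+1)$ lies in $\frac1\Delta\ZZ$. Hence $n+1\le4\Delta$.

A point of type $D_n$ has a double cover of type $A_{2n-5}$ which is \'etale outside the closed point \cite{Ar}. The induced double cover of $V$, possibly split, is branched only along exceptional curves. By $(*)$ its canonical resolution needs a bounded number of blow-ups. So the exceptional curves of that resolution have a bounded intersection matrix, and the previous argument bounds $2n-5$.

The remaining types are $E_6,E_7,E_8$. Therefore $e(S)$ is bounded, and Theorem \ref{B} is proved.\qed

\section{Construction of the surfaces in Theorem \ref{C}}

\subsection{A family of curves of genus $6$}

Let $p\neq2,5$. The family below is a special case of the one studied over $\mathbb C$ in \cite{AP}; see also \cite{Me}. We construct it directly, in order to cover all these characteristics.

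Let $D$ be the genus $2$ curve $y^2=x^5+1$. Let $\zeta$ denote both a primitive fifth root of unity and the automorphism $x\mapsto\zeta x$. The forms $\omega_i=x^{i-1}dx/y$, $i=1,2$, satisfy $\zeta^*\omega_i=\zeta^i\omega_i$. Using the point $\infty$ as origin, we identify $D$ with a symmetric theta divisor $\Theta$ of its Jacobian $J$. Then $(\Theta+c)|_D\equiv2\infty+c$ for $c\in J$.

The endomorphism $\alpha=\zeta+\zeta^{-1}$ of $J$ is fixed by the Rosati involution and satisfies $\alpha^2+\alpha=1$. It is therefore an automorphism, and $\alpha^*\Theta\cdot\Theta=\frac12\operatorname{Tr}(\alpha^2)=3$. The endomorphism $2-\alpha$ is an \'etale isogeny of degree $25$.

The pull-back of $\Theta$ under the map
\[
D\times D\times D\to J,\qquad(a,b,s)\mapsto\alpha(a-s)-b,
\]
contains the divisor $\{a=s\}$. Let $\mathcal F$ be the residual divisor, and let $F_s\subset D\times D$ be its fibre over $s$. The diagonal action of $\zeta$ preserves $\mathcal F$. It commutes with the transformations
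\[
\sigma(a,b)=(b,a),\qquad\rho(a,b)=\bigl(b,\ \alpha(b-s)-a\bigr),
\]
which for each $s$ generate a dihedral group of order $10$ acting on $J\times J$.

\begin{Proposition}\label{family}
For general $s$, the curve $F_s$ is smooth and connected of genus $6$. It is stable under $\sigma$ and $\rho$, and $\rho$ acts freely on it. The family is not isotrivial. Moreover
\[
H^0(K_{F_s})=H^0(K_{F_s})^\rho\oplus U_1\oplus U_2,\qquad U_i=\langle\mathrm{pr}_1^*\omega_i,\mathrm{pr}_2^*\omega_i\rangle,
\]
where $U_1,U_2$ are the two irreducible $2$-dimensional representations of $\langle\sigma,\rho\rangle$.
\end{Proposition}

\begin{proof}
The curves $F_s$ have bidegree $(2,2)$. The curve $F_\infty$ contains the graphs of $\zeta$ and $\zeta^{-1}$, so it is their union. These graphs meet transversally at three points, so $F_\infty$ is a singular stable curve of genus $6$. Hence a general $F_s$ is reduced and connected, has at most three singular points, and contains no fibre of either projection.

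The restriction of $F_s$ to $\{a\}\times D$ has class $2\infty+\alpha(a-s)$. Taking $b=s=\infty$ shows that $\alpha^*\Theta|_D\equiv3\infty$. So the restriction of $F_s$ to $D\times\{b\}$ has class
\[
2\infty+\alpha(b+\alpha s)-s=2\infty+\alpha(b-s).
\]
For $a\ne s$ the class $2\infty+\alpha(a-s)$ is not canonical, so it contains only one effective divisor. It follows that $\sigma(F_s)=F_s$. By definition $F_s$ is also stable under $(a,b)\mapsto(a,\alpha(a-s)-b)$, and hence under $\rho$.

A fixed point of $\rho$ on $F_s$ gives a point $a\in\Theta$ with $\beta(a)=s$, where $\beta=-\alpha^{-1}(2-\alpha)$. If this happened for infinitely many $s$, then $\beta$ would restrict to a separable self-map of $D$. Such a map is an automorphism, which contradicts $\deg\beta=25$. So $\rho$ acts freely on a general $F_s$. The singular set is stable under $\rho$ and has at most three points, so it is empty. The family is not isotrivial because of the fibre $F_\infty$.

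The quotient $F_s/\rho$ has genus $2$. On the subspace $U_i$ of $H^0(\Omega^1_{J\times J})$, the eigenvalues of $\rho$ are $\zeta^{\pm i}$, and $\sigma$ exchanges the eigenlines. So $U_1$ and $U_2$ are irreducible and not isomorphic. Both restrict nontrivially to $F_s$, because $\mathrm{pr}_1\colon F_s\to D$ is separable. Counting dimensions gives the decomposition.
\end{proof}

\subsection{Construction and computation of invariants}

Let $r$ be a power of $p$ with $5\mid r-1$. The Frobenius morphism $D\to D$, $(x,y)\mapsto(x^r,y^r)$, commutes with $\zeta$. Let $Y\to D$ be a smooth model of the pull-back of $\mathcal F\to D$ by this morphism. Let $X$ be a minimal model of $Y/\langle\zeta\rangle$. Finally, let
\[
g\colon S\to D/\langle\zeta\rangle=\PP^1
\]
be the relatively minimal model of $Y/\langle\zeta,\rho\rangle$. Then $g$ is a fibration of genus $2$ with smooth generic fibre, and $X\dashrightarrow S$ is separable of degree $5$.

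We claim that $p_g(X)=p_g(S)$. By Proposition \ref{family},
\[
H^0(K_Y)=H^0(K_Y)^\rho\oplus(U_1\wedge N_1)\oplus(U_2\wedge N_2)
\]
for certain spaces $N_i$ of rational $1$-forms on the base $D$. For $\gamma\in N_i$, the regular form $\mathrm{pr}_1^*\omega_i\wedge\gamma$ is a pull-back under the degree $2$ map $Y\dashrightarrow D\times D$ given by $\mathrm{pr}_1$ and the fibration. Since $p\neq2$, it is regular on $D\times D$. Hence $N_i\subseteq H^0(K_D)$. So $\zeta$ acts on $U_i\wedge N_i$ with eigenvalues among $\zeta^2,\zeta^3,\zeta^4$. Every $\zeta$-invariant form is therefore $\rho$-invariant, which proves the claim.

Next, $p_g(S)\to\infty$ as $r\to\infty$. A curve of genus $2$ has only finitely many \'etale $\ZZ_5$-covers, so the family $F_s/\rho$ is not isotrivial. The Hodge class thus has positive degree $\lambda$ on the moduli map of $g$ for $r=1$, and it has degree $r\lambda$ in general. After a base change giving semistable reduction, the Hodge bundle of the semistable model injects into the pull-back of $g_*\omega_{S/\PP^1}$. Hence $\deg g_*\omega_{S/\PP^1}\ge r\lambda$. We may therefore write
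\[
g_*\omega_S=\OO(n)\oplus\OO(n'),\qquad n\ge n',\qquad n+n'\ge r\lambda-4,
\]
and $p_g(S)\ge n+1$ tends to infinity.

\subsection{The canonical map and the canonical image}

Take $r$ large, so that $n\geq4$. Write $K_S\equiv nF+Z$, where $F$ is a fibre, $Z\ge0$ and $ZF=2$. Let $C$ be a horizontal component of $Z$, of multiplicity $\mu\le2$. We have $K_SC\ge nFC+\mu C^2$ and $C^2\ge-2-K_SC$, so
\[
K_SC\ge\frac{n-4}{3}\,FC.
\]
Every other curve is vertical or is not contained in $Z$, so it has nonnegative canonical degree. Thus $K_S$ is nef and
\[
K_S^2\ge2n+\frac{2(n-4)}3=\frac{8(n-1)}3.
\]
In particular $S$ and $X$ are of general type, and $K_X^2\ge5K_S^2\ge\frac{40}3(n-1)$.

If $n'<0$, then $p_g(X)=n+1$, and Proposition \ref{noether} gives $K_X^2\le12n+21$. This is impossible for large $n$. So $n'\ge0$. The system $|K_S|$ then separates the fibres of $g$ and cuts the complete canonical series on a general fibre. Hence $\varphi_{|K_S|}$ has degree $2$ onto a rational scroll or cone.

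Since $p_g(X)=p_g(S)$, the canonical map of $X$ is the composition of $X\dashrightarrow S$ with $\varphi_{|K_S|}$. It has degree $10$, and it is separable because $p\neq2,5$. This proves Theorem \ref{C}.\qed

\end{document}
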